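\documentclass{report}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ND}{ND}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Hierarchy and Determinism in Minimal Subshifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}

A unit vector $u$ is a non-deterministic direction of a $\Z^d$ subshift if two distinct configurations agree on the half-space with outer normal $u$. Guillon and Zinoviadis characterized the sets of non-expansive lines of two-dimensional subshifts of finite type (SFTs), which amounts to taking $d=2$ and identifying $u$ with $-u$. We characterize the sets of oriented directions in every dimension $d\ge2$, and we show that requiring minimality adds no restriction. A set of unit vectors is the set of non-deterministic directions of an infinite SFT if and only if it is effectively closed and its convex hull contains the origin. The SFT can then be chosen aperiodic, minimal and uniquely ergodic. The same holds for general subshifts and closed sets. This solves a problem of Hochman and answers two questions of Zinoviadis. The proof uses a fixed-point construction in which each bit of the simulated computation is written on a ball perforated by convex holes.

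\tableofcontents

\chapter{Historical overview}

This paper is about the directions in which the configurations of a multidimensional subshift can be predicted. Let $d\ge2$ and let $X\subseteq A^{\Z^d}$ be a subshift. Following Boyle and Lind \cite{BL}, a hyperplane of $\R^d$ is called \dfn{expansive} if every configuration of $X$ is determined by its restriction to some fixed slab around that hyperplane. They proved that the non-expansive hyperplanes form a closed set, which is non-empty when $X$ is infinite. A subshift with exactly one non-expansive hyperplane is called \dfn{extremely expansive}.

Which closed sets occur? In the plane, Boyle and Lind realized every closed set of at least two lines, and Hochman \cite{Hoch} realized every single line. For subshifts of finite type (SFTs), the answer was found by Guillon and Zinoviadis and appears in the thesis \cite{Zin}; see also the survey \cite{Tor}. The sets of non-expansive lines of two-dimensional SFTs are exactly the effectively closed ones. These constructions obtain a large set of lines by taking a union of subsystems with few non-expansive lines. For this reason, Hochman asked whether every non-empty closed set occurs for a transitive or a minimal system, or for one with an ergodic measure of full support \cite[Problem~1.2]{Hoch}. The conclusion of \cite{Zin} asks whether even one minimal extremely expansive SFT can be constructed.

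There is also a finer invariant, which distinguishes the two sides of a hyperplane. A vector $u$ of the unit sphere $\Sph$ is a \dfn{non-deterministic direction} of $X$ if there exist $x\ne x'$ in $X$ that agree on $\{p\in\Z^d:\scal pu<0\}$. We write $\ND(X)$ for the set of these directions. Einsiedler, Lind, Miles and Ward \cite{ELMW} described this set for algebraic actions, and it has since been studied for substitutions \cite{Cab} and for the Jeandel--Rao shift \cite{LMM}. It need not be symmetric: for Ledrappier's subshift it has three elements. Donoso, Maass and Petite \cite{DMP} found a general restriction, namely that the convex hull of $\ND(X)$ contains the origin whenever $X$ is infinite; see also \cite{BDP}. They raised the realization question for oriented directions, including for minimal systems and for SFTs.

We prove that for SFTs the only further restriction is the computational one, in every dimension and even among minimal systems.

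\begin{theorem}\label{t:sft}
Let $d\ge2$ and $K\subseteq\Sph$. The following are equivalent:
\begin{enumerate}
\item $K=\ND(X)$ for some infinite $\Z^d$ SFT $X$;
\item $K=\ND(X)$ for some aperiodic, minimal, uniquely ergodic $\Z^d$ SFT $X$;
\item $K$ is effectively closed and $0\in\conv K$.
\end{enumerate}
\end{theorem}

The same construction settles the case of general subshifts.

\begin{theorem}\label{t:sub}
Let $d\ge2$. A set $K\subseteq\Sph$ equals $\ND(X)$ for some infinite $\Z^d$ subshift $X$ if and only if $K$ is closed and $0\in\conv K$. In this case, $X$ can be chosen aperiodic, minimal and uniquely ergodic.
\end{theorem}

The hyperplane $u^\perp$ is non-expansive if and only if $u$ or $-u$ belongs to $\ND(X)$ \cite[Lemma~2.9]{ELMW}. Call a set of hyperplanes effectively closed if its set of unit normals is. Since the convex hull of a non-empty symmetric set contains the origin, we obtain the following.

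\begin{corollary}\label{c:hyp}
Let $d\ge2$. Every non-empty closed set of hyperplanes of $\R^d$ is the set of non-expansive hyperplanes of an aperiodic, minimal, uniquely ergodic subshift. This subshift can be chosen of finite type if and only if the set is effectively closed.
\end{corollary}

For $d=2$, Corollary~\ref{c:hyp} contains the characterization of \cite{Zin} and gives a positive answer to all three versions of Hochman's problem. It also provides minimal extremely expansive SFTs in every dimension, with any computable hyperplane as the non-expansive one. The next question in \cite{Zin} is whether the emptiness problem is undecidable for such SFTs. This is the case $K=\{u,-u\}$ of our last result.

\begin{theorem}\label{t:domino}
Let $K$ satisfy the conditions of Theorem~\ref{t:sft}. No algorithm decides whether a given SFT $X$ is empty, even under the promise that $X$ is either empty or aperiodic, minimal and uniquely ergodic with $\ND(X)=K$.
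\end{theorem}

Let us say what the proof borrows and what it adds. The framework is the fixed-point method of G\'acs \cite{Gacs} and of Durand, Romashchenko and Shen \cite{DRS}. The idea of narrowing down the non-expansive directions along an infinite sequence of simulations is due to Hochman \cite{Hoch}, and it was adapted to SFTs in \cite{Zin}. The idea of obtaining minimality by displaying every locally valid pattern in a reserved slot is due to Durand and Romashchenko \cite{DR}.

The new ingredient is the simulator. In \cite{Hoch,Zin} it is a one-dimensional reversible cellular automaton, whereas ours has no time direction and no wires. Each simulated bit, and each gate of the computation, is written all over a large ball. Near the boundary of this ball, where it could be unpredictable in a direction far from $K$, it is a function of at most three values whose balls extend further. To keep the number of values per site low, we perforate the balls with convex holes whose outer normals are close to $K$. The condition $0\in\conv K$ is what makes these holes bounded.

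Chapter~\ref{ch:prelim} contains the definitions and the necessary conditions. In Chapter~\ref{ch:holes} we study the holes, and in Chapter~\ref{ch:simul} we build one level of simulation. In Chapter~\ref{ch:hier} we make the levels simulate each other and establish the dynamical properties of the result. In Chapter~\ref{ch:dir} we compute its non-deterministic directions and prove the theorems.

\chapter{Preliminaries}\label{ch:prelim}

\section{Basic definitions}

We fix $d\ge2$. Elements of $\Z^d$ are called \dfn{sites}, and $p_1$ is the first coordinate of $p$. We write $|\cdot|$ for the Euclidean norm, $B(c,t)$ for the closed ball of centre $c$ and radius $t$, and $B_t:=B(0,t)\cap\Z^d$. An \dfn{$r$-chain} is a finite sequence of sites in which consecutive terms are at distance at most $r$. A set of sites is \dfn{$r$-connected} if any two of its elements are joined by an $r$-chain inside it.

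A \dfn{pattern} is a map from a finite set of sites to a finite alphabet $A$. The shift acts on configurations $x\in A^{\Z^d}$ by $(\sigma^ax)_p:=x_{p+a}$. A \dfn{subshift} is a closed invariant set of configurations, and it is an \dfn{SFT} if it is defined by finitely many forbidden patterns. A non-empty subshift is \dfn{minimal} if all its configurations contain the same patterns, \dfn{uniquely ergodic} if it has only one invariant probability measure, and \dfn{aperiodic} if no configuration has a non-zero period.

We will need the following bound of Sauer \cite{Sau} and Shelah \cite{She}.

\begin{fact}\label{f:sauer}
Let $J\subseteq\{0,1\}^b$. If no projection of $J$ to $\tau$ coordinates is onto, then $|J|\le\sum_{i<\tau}\binom bi\le(b+1)^\tau$.
\end{fact}

\section{Computation}

A subset of $\R^d$ is \dfn{effectively closed} if its complement is the union of a computably enumerable family of open balls with rational centres and radii.

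Our Turing machines have one tape, infinite to the right. They leave their output at the beginning of the tape, and their configuration stays unchanged after they halt. We write $\langle\M\rangle$ for the transition table of $\M$ and $|\M|$ for its length. We use Kleene's recursion theorem in the following form. It is given by the usual proof \cite[Section~6.1]{Sip}, in which $\M$ prints its own table and then runs $\mathcal A$.

\begin{fact}\label{f:kleene}
From a machine $\mathcal A$ one can compute a machine $\M$, with $|\M|\ge|\mathcal A|$, such that $\M(w)=\mathcal A(\langle\M\rangle,w)$ for all $w$. The running time of $\M$ is bounded by an absolute polynomial in $|\M|$, the length of $w$ and the running time of $\mathcal A$ on $(\langle\M\rangle,w)$.
\end{fact}

\section{Expansiveness}

By shift invariance, the half-space in the definition of $\ND(X)$ can be replaced by $\{p:\scal pu<t\}$ for any $t$. As in \cite{BL}, a finite set of sites $D$ \dfn{codes} the origin if any two configurations of $X$ that agree on $D$ agree at $0$.

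\begin{lemma}\label{l:code}
A direction $u$ lies outside $\ND(X)$ if and only if some finite subset of $\{p:\scal pu<0\}$ codes the origin. Consequently $\ND(X)$ is closed, and it is effectively closed if $X$ is an SFT.
\end{lemma}

\begin{proof}
Let $D$ be such a set, and choose $\delta>0$ with $\scal eu\le-\delta$ for all $e\in D$. Two configurations that agree on $\{\scal pu<t\}$ also agree on $\{\scal pu<t+\delta\}$, hence everywhere. If there is no such set, compactness gives two configurations that agree on $\{\scal pu<0\}$ and differ at $0$.

Therefore, $\R^d\setminus\ND(X)$ is the union of $\R^d\setminus\Sph$ and of the open cones $\{u:\scal eu<0\text{ for all }e\in D\}$, where $D$ codes the origin. For an SFT, these sets $D$ are computably enumerable. Indeed, by compactness, $D$ codes the origin if and only if, for some $B_t\supseteq D$, any two patterns on $B_t$ that avoid the forbidden patterns and agree on $D$ also agree at $0$. Finally, it is decidable whether a rational ball lies in one given cone, or misses the sphere.
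\end{proof}

\begin{proposition}[{\cite[Theorem~1.3]{DMP}}]\label{p:conv}
If $X$ is infinite, then $0\in\conv\ND(X)$.
\end{proposition}

The statement in \cite{DMP} is that the open half-spaces $\{\scal\cdot u<0\}$, for $u\in\ND(X)$, have empty intersection. Since $\ND(X)$ is compact, the two forms are equivalent by the separation theorem. This gives all the necessary conditions in our theorems.

\chapter{Holes}\label{ch:holes}

\section{Parameters}

In this chapter and the next, we work at a fixed \dfn{level} $n$. We assume that $n\ge n_1$, where $n_1$ depends only on $d$ and is large enough for the finitely many estimates below. Put
\[
\varepsilon:=2^{-n},\quad r:=4^n,\quad m:=r^2,\quad \rho:=2r^2,\quad k:=2^{n^3},\quad b:=2^n,\quad s:=2^b .
\]
We add the subscript $n$ when several levels are involved. A quantity is \dfn{small} if it is at most $2^{Cn^2}$ for a constant $C$ that depends only on $d$, and a computation is \dfn{fast} if its running time is small. Polynomials in small quantities are small. The numbers $r,m,\rho,b$ are small, while $k$ and $s$ exceed all the small quantities that we will meet.

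A \dfn{target} is a set $\Lambda$ with $0\in\conv\Lambda$ that is a union of closed cubes of the grid $r^{-1}\Z^d$, each of which meets $\Sph$. It has a description of small length. We fix a target, which should be thought of as an approximation of $K$, and define
\[
\Omega:=\{u\in\Sph:\dist(u,\Lambda)>2\varepsilon\},\qquad P(u):=\{e\in B_r:\scal eu\le-10d\}.
\]
Our aim is an SFT in which $P(u)$ codes the origin for every $u\in\Omega$.

\begin{lemma}\label{l:step}
If $u,v\in\Sph$ and $|u-v|\ge\varepsilon/2$, then there exists $e\in P(u)$ with $\scal ev\ge1$. In particular, $P(u)\neq\emptyset$.
\end{lemma}

\begin{proof}
The unit vector $f:=(v-u)/|v-u|$ satisfies $\scal fv=-\scal fu=|u-v|/2\ge\varepsilon/4$. Let $e$ be a site nearest to $rf/2$. Then $|e|\le r$, and both $\scal ev$ and $-\scal eu$ are at least $2^{n-3}-\sqrt d\ge10d$.
\end{proof}

\section{Spaced families}

Let $V:=\Lambda+[-1/r,1/r]^d$ and $g(x):=\max_{v\in V}\scal xv$. The norm of each $v\in V$ is within $2\sqrt d/r$ of $1$, and $\conv V$ contains $[-1/r,1/r]^d$. Hence $g$ is convex, positively homogeneous and $2$-Lipschitz, and
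\begin{equation}\label{e:gauge}
|x|/r\le g(x)\le(1+2\sqrt d/r)|x|\le2|x| .
\end{equation}
A \dfn{hole} is a set $H(c,t):=\{x\in\R^d:g(x-c)<t\}$, and $c$ is its \dfn{centre}. It is open, convex and contained in $B(c,rt)$. A locally finite family of holes is \dfn{spaced} if any two of its members are nested or at distance greater than $2r$. Its \dfn{residual set} is the set of sites that lie in none of the holes. Subfamilies of spaced families are spaced.

\begin{lemma}\label{l:holes}
Let $G$ be the residual set of a spaced family.
\begin{enumerate}
\item If $p\in G$ and $u\in\Omega$, then $G$ meets $p+P(u)$.
\item Let $B$ be $\R^d$ or a closed ball centred at a site. If every hole that meets $B$ has its $r$-neighbourhood inside $B$, then $G\cap B$ is $r$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The ball $B(p,r)$ meets at most one maximal hole. If it meets none, any element of $P(u)$ will do. If it meets $H(c,t)$, choose $v\in V$ with $\scal{p-c}v=g(p-c)\ge t$. The direction $v/|v|$ is within $3\sqrt d/r\le\varepsilon$ of $\Lambda$, so it is at distance at least $\varepsilon$ from $u$. Lemma~\ref{l:step} gives $e\in P(u)$ with $\scal ev>0$. Then $g(p+e-c)\ge t$, so $p+e\in G$.

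2. Join two sites of $G\cap B$ by a path of unit steps in $B$. Each maximal stretch of the path outside $G$ lies in one maximal hole $H$. The sites $p,p'$ just before and after it lie outside $H$, within distance $1$ of $H$. The set $\Sigma:=\{x:\dist(x,H)=d\}$ is the boundary of a convex body, so it is path-connected because $d\ge2$. Both $p$ and $p'$ are within distance $d$ of $\Sigma$. Rounding closely spaced points of a path in $\Sigma$ to nearest sites gives an $r$-chain from $p$ to $p'$. Its sites lie outside $H$ and within $2d$ of $H$, hence in $G\cap B$. We replace the stretch by this chain.
\end{proof}

Thus a value written on a residual set can be predicted in all the directions of $\Omega$, and local rules can force it to be the same everywhere.

\section{The sieve}

We now construct $s$ residual sets such that each site belongs to only a small number of them. The integers $0\le j<s$ are called \dfn{types}, and we identify them with words in $\{0,1\}^b$. The elements of $(\Z/m\Z)^d$ are called \dfn{colours}, and we identify them with words in $\{0,1\}^\tau$, where $\tau:=4nd$. Let $I_1,\dots,I_L$ be the subsets of $\{1,\dots,b\}$ of cardinality $\tau$, and put
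\[
h_i:=s^{2(L-i)}\quad(0\le i\le L),\qquad \ell:=mh_0,\qquad N:=s^2\ell .
\]
These are powers of two, and $L$ and $\log N$ are small. In all algorithmic statements, sites are given by coordinates with a small number of digits.

\begin{lemma}\label{l:sieve}
There exist $\ell\Z^d$-invariant spaced families $\HH_0,\dots,\HH_{s-1}$, whose holes are centred at sites and lie within distance $\ell$ of their centres, with the following properties. Let $J(p)$ be the set of types $j$ such that $p$ lies in no hole of $\HH_j$.
\begin{enumerate}
\item Given $p$ and $j$, one can list fast the holes of $\HH_j$ that contain $p$.
\item The set $J(p)$ has small cardinality and can be listed fast.
\item Each $\HH_j$ has a hole centred at $0$ that contains $B(0,s)$.
\item The density of $\{p:J(p)\ne\emptyset\}$ is at most a small quantity divided by $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \dfn{candidates} of type $j$ and stage $i$, for $0\le i\le L$, are the holes
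\[
H\bigl(h_iz,\,(2d+j/s)h_i\bigr),\qquad z\in\Z^d,\quad z\bmod m=\begin{cases}0&\text{if }i=0,\\ j|_{I_i}&\text{if }i\ge1.\end{cases}
\]
By \eqref{e:gauge}, such a candidate contains $h_iz+[0,h_i)^d$ and lies within $3drh_i\le mh_i/4$ of its centre. A candidate of stage $i$ and centre $c$ is \dfn{blocked} if some candidate $H(c',t')$ of the same type and of a stage $i'<i$ satisfies
\begin{equation}\label{e:block}
|g(c-c')-t'|\le2mh_i .
\end{equation}
Let $\HH_j$ consist of the candidates of type $j$ that are not blocked.

Distinct candidates of the same type and of stage $i$ are at distance at least $mh_i/2>2r$. If \eqref{e:block} fails, then $B(c,mh_i)$ is contained in $H(c',t')$ or disjoint from it, since $g$ is $2$-Lipschitz. Hence $\HH_j$ is spaced. Property~3 holds because no candidate of stage $0$ is blocked. Inequality \eqref{e:block} implies $g(c-c')\le3dh_{i'}$, so $|c-c'|\le mh_{i'}$. For given $c$ and $i'$, this leaves at most $(3m)^d$ centres $c'\in h_{i'}\Z^d$ to examine. Likewise, at most $(3m)^d$ centres per stage can belong to a candidate containing $p$. Property~1 follows.

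For property~2, let $z_i:=\lfloor p/h_i\rfloor$, coordinatewise, and let $\kappa_i:=z_i\bmod m$. Every $j\in J(p)$ satisfies one of the following:
\begin{itemize}
\item[(a)] $j|_{I_i}\ne\kappa_i$ for all $1\le i\le L$;
\item[(b)] for some $i\ge1$, there is a blocked candidate of type $j$, stage $i$ and centre $h_iz_i$.
\end{itemize}
For each $b'\le b$, consider the words of length $b'$ that satisfy the conditions of (a) with $I_i\subseteq\{1,\dots,b'\}$. By Fact~\ref{f:sauer}, there are at most $(b+1)^\tau$ of them, which is small. So we can list the solutions of (a) fast, by extending prefixes one bit at a time. In case (b), there is a small number of choices for $(i,i',c')$. Each of them allows at most one $j$ in \eqref{e:block}, because $t'$ grows by $h_{i'}/s>4mh_i$ when $j$ grows by $1$, and this $j$ is found by a division. We obtain a small list containing $J(p)$, and we test its elements with property~1.

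For property~4, choose $p$ uniformly modulo $\ell$. The colours $\kappa_i$ are read from disjoint sets of binary digits of $p$, so they are independent and uniform. Since $L\ge(b/\tau)^\tau\ge2bm^d$, the probability that some type satisfies (a) is at most $s(1-m^{-d})^L\le1/s$. In case (b), the unit cube $p+[0,1)^d$ lies in the shell
\[
\{x:|g(x-c')-t'|\le4mh_{i'}/s^2\}
\]
around the boundary of a candidate of type $j$ and of some stage $i'<L$. The volume of $H(c',t)$ is $t^d$ times that of $H(0,1)$, which is at most $(2r)^d$. Hence the volume of the shell is at most $h_{i'}^d/s^2$ times a small quantity. For given $j$ and $i'$, there is at most one shell per point of $h_{i'}\Z^d$. Summing over the $s$ types and the $L$ stages concludes the proof.
\end{proof}

\chapter{Simulation}\label{ch:simul}

In addition to $n$ and $\Lambda$, we fix a machine $\M$ with $|\M|\le n$. For now it is arbitrary. Let $A_n:=\{0,1\}^{k_n}$ and $R:=r_{n+1}^2$. A \dfn{window} of level $n$ is a pattern on $B_{r_n}$ over $A_n$, and the window of a configuration $x$ at $p$ is $(\sigma^px)|_{B_{r_n}}$. We will encode configurations $y$ over $A_{n+1}$ into configurations over $A_n$, with zoom factor $N$.

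\section{The circuit}

An input of level $n$ for $\M$ is a pattern over $A_n$ on a subset $D\subseteq B_{r_n}$. It is written as $1^n0$ followed, for each $e\in B_{r_n}$ in lexicographic order, by a bit telling whether $e\in D$ and by $k_n$ bits for the symbol at $e$ (zeros if $e\notin D$). Eventually, $\M$ will check the pattern when $D=B_{r_n}$, and predict the symbol at the origin otherwise.

We define a $\Z^d$-periodic circuit. Its \dfn{nodes} are pairs $(z,j)$, where the site $z$ is the \dfn{centre} of the node and $j$ is its type. For $j<k_{n+1}$, the node $(z,j)$ is an \dfn{input}, meant to hold bit $j$ of $y_z$. The other nodes are \dfn{gates}. Let $U:=2^{b/4}$. The gates centred at $c$ describe the space-time diagrams, of size $U\times U$, of $\M$ on the following inputs of level $n+1$:
\begin{itemize}
\item the window of $y$ at $c$;
\item for each site $w$ with $R-2d\le|w|\le R+2d$, the pattern $e\mapsto y_{c+w+e}$ on
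\[
D_w:=\{e\in B_{r_{n+1}}:|w+e|\le R-4d\}.
\]
\end{itemize}
Each cell of a diagram is a gate, whose value is a tape symbol together with a state or a mark for the absence of the head. A gate of the first row is a constant or a function of one input. A gate of a later row is a function of at most three gates of the previous row. Each diagram also has $k_{n+1}$ \dfn{output} gates, with values in $\{0,1\}$, which tell whether the first $k_{n+1}$ cells of its last row hold the symbol $1$. The first output of the first diagram is the \dfn{verdict} at $c$.

The number of types needed is at most $k_{n+1}+(1+|B_{2R}|)(U^2+k_{n+1})\le s$, and we ignore the unused ones. We number the gates diagram by diagram and row by row, with the outputs last.

A \dfn{relation} for a node is an equation that expresses its value in terms of the values of other nodes, called the \dfn{sources} of the relation. Each gate has one relation, which we have just described. Its sources are gates of smaller type with the same centre, or inputs centred within distance $R-4d$. The relations for inputs are called \dfn{links}: for each $w$ as above such that
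\begin{equation}\label{e:link}
\dist(w/|w|,\Lambda)>\varepsilon ,
\end{equation}
the input $(c+w,j)$ equals output $j$ of the diagram of $w$ centred at $c$. The relations for a given node can be listed fast from $n$, $\Lambda$ and $\langle\M\rangle$, by arithmetic on its type. This does not involve running $\M$.

A configuration $y$ gives values to the inputs and, through the relations for gates, to all the nodes. A site $z$ is \dfn{sound} for $y$ if the verdict at $z$ is $1$ and all the links for the inputs centred at $z$ hold.

\section{Carriers}

The \dfn{ball} of the node $(z,j)$ is $B(Nz,\rad(j))$, where
\[
\rad(j):=\begin{cases}RN-16\ell(j+1)&\text{for inputs,}\\ 2dN-16\ell(j+1)&\text{for gates.}\end{cases}
\]
Its boundary is the \dfn{sphere} of the node. Note that $16\ell s\le N/(4R)$, and that distinct types have radii at least $16\ell$ apart. The balls of the sources of a gate contain the $r$-neighbourhood of the ball of that gate.

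A type is \dfn{needed} by a node $\nu$ if it is the type of $\nu$ or of a source of a relation for $\nu$. It is \dfn{pinned} at a site $c$ if it is needed by a node whose sphere passes within $4\ell$ of $c$. Let $G_j$ be the residual set of the family of those holes of $\HH_j$ at whose centre $j$ is not pinned. Since holes lie within $\ell$ of their centres, we have:
\begin{itemize}
\item[$(*)$] if $j$ is needed by $\nu$, then no hole of this family comes within $3\ell$ of the sphere of $\nu$.
\end{itemize}
The \dfn{carrier} of a node of type $j$ is the intersection of its ball with $G_j$. A node is \dfn{present} at the sites of its carrier. The whole layout is $N\Z^d$-periodic. We write $\|p\|:=\dist(p,N\Z^d)$.

\begin{lemma}\label{l:carrier}~
\begin{enumerate}
\item Every carrier is $r$-connected and has diameter at least $N$.
\item Every gate is present together with all its sources at some site.
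\item The number of nodes present at a site is small, and they can be listed fast.
\item No node is present at a site $p$ with $\|p\|\le s$.
\item The density of the sites where some node is present is at most a small quantity divided by $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $(*)$ and Lemma~\ref{l:holes}. For the second, take a site of the ball of the gate within distance $r$ of its sphere, and use $(*)$.

If $p\in G_j$, then either $j\in J(p)$, or $j$ is needed by a node whose sphere passes within $5\ell$ of $p$. Such a node is centred within $R+1$ of $p/N$, and for each centre there is at most one, which can be computed from the distance to that centre. So the possible types $j$ form a small list that we can produce fast. In the same way, we can list the types pinned at a given site. Now $p\in G_j$ if and only if $j$ is pinned at the centre of every hole of $\HH_j$ that contains $p$, which we can test by Lemma~\ref{l:sieve}. As a node present at $p$ is centred within $R$ of $p/N$, the third claim follows.

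If $z$ is a site and $t\in\{2d,R\}$, then either $|z|\ge t$ or $|z|\le\sqrt{t^2-1}\le t-1/(2R)$. Hence every sphere stays at distance at least $16\ell$ from $N\Z^d$, and no type is pinned at a point of $N\Z^d$. The fourth claim now follows from property~3 of Lemma~\ref{l:sieve}.

Finally, there are at most $s$ spheres per point of $N\Z^d$, and $O(\ell(RN)^{d-1})$ sites lie within $5\ell$ of each. These sites have density $O(R^{d-1}s\ell/N)=O(R^{d-1}/s)$. Together with property~4 of Lemma~\ref{l:sieve}, this proves the last claim.
\end{proof}

The next lemma is the reason for this geometry. A value can either be copied from the half-ball $p+P(u)$ or be recomputed from values that are found there.

\begin{lemma}\label{l:cover}
Let $u\in\Omega$ and let the node $\nu$ be present at $p$. Then either $\nu$ is present at some site of $p+P(u)$, or there is a relation for $\nu$ each source of which is present at some site of $p+P(u)$.
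\end{lemma}

\begin{proof}
If $p$ is at distance more than $r$ from the sphere of $\nu$, then $p+B_r$ lies in the ball of $\nu$ and we apply Lemma~\ref{l:holes}. Otherwise, $(*)$ shows that $p+B_r\subseteq G_j$ for every type $j$ needed by $\nu$, so that only the balls matter. If $\nu$ is a gate, the balls of its sources contain $p+B_r$ and we are done.

Let $\nu$ be an input centred at $z$, and let $v:=(Nz-p)/|Nz-p|$. If $|u-v|\ge\varepsilon/2$, take $e$ from Lemma~\ref{l:step}. Since $|p-Nz|\ge r^2$,
\[
|p+e-Nz|^2\le|p-Nz|^2-2|p-Nz|+r^2\le|p-Nz|^2 ,
\]
so $\nu$ is present at $p+e$.

If $|u-v|<\varepsilon/2$, let $c$ be a site nearest to $p/N$ and let $w:=z-c$. We have $R-1\le|z-p/N|\le R$. Hence $R-2d\le|w|\le R+2d$, and $w/|w|$ is within $\sqrt d/(R-1)<\varepsilon/2$ of $v$. Thus $w/|w|$ is within $\varepsilon$ of $u$, which gives \eqref{e:link}. So there is a link for $\nu$ whose source is a gate centred at $c$. The ball of this gate has radius at least $(2d-1)N$ and contains $p+B_r$.
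\end{proof}

\section{Coherent patterns}

We add some periodic counters, which will serve both to obtain minimality and to create non-deterministic directions. Fix a small integer $\lambda=2^{Cn^2}$ such that an element of $(\Z/N\Z)^d$ and the values of all the nodes present at a site fit in $\lambda$ bits. Let $Q:=2^{\lambda|B_{r^4}|}$. For a colour $\kappa$, read as an integer in $[0,m^d)$, let $q(\kappa)$ be the least power of the $(m^d+\kappa)$-th prime that is at least $Q$. Let $q:=\prod_\kappa q(\kappa)$. Then $q$ is odd, $\log q$ is small, and the numbers $q_n$ of distinct levels are coprime.

The \dfn{counter} $\kappa$ is present on the residual set of the holes
\[
H(r^4z,\,2dr^4),\qquad z\bmod m=\kappa,\quad\|r^4z\|>r^7 ,
\]
and we call this set its carrier. These holes lie within $2dr^5$ of their centres, which are at least $r^6$ apart. So they form an $N\Z^d$-invariant spaced family, and the carrier is unbounded and $r$-connected. All the counters are present at the sites with $\|p\|\le r^6$.

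A \dfn{well-formed symbol} has four fields:
\begin{itemize}
\item a header, which is the description of $\Lambda$;
\item an \dfn{address} $a\in(\Z/N\Z)^d$, represented in $[0,N)^d$;
\item a value for each node present at $a$, in lexicographic order (a bit in the case of an input);
\item a residue modulo $q(\kappa)$ for each counter $\kappa$ present at $a$.
\end{itemize}
Its length is small, so we can pad it in a fixed way to an element of $A_n$. A pattern of well-formed symbols is \dfn{coherent} if, after a suitable translation:
\begin{enumerate}
\item each of its sites $p$ has address $p\bmod N$;
\item for some $\beta\in\Z/q\Z$, each counter $\kappa$ present at one of its sites $p$ shows $p_1+\beta\bmod q(\kappa)$;
\item each node receives the same value at all the sites of the pattern where it is present;
\item each verdict present in the pattern is $1$, and each relation all of whose nodes are present in the pattern holds.
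\end{enumerate}
Subpatterns of coherent patterns are coherent.

For $y\in A_{n+1}^{\Z^d}$ and $\beta\in\Z/q\Z$, let $E(y,\beta)$ be the configuration in which the site $p$ has address $p\bmod N$, its counters show $p_1+\beta$, and its nodes have the values given by $y$.

\begin{lemma}\label{l:coherent}~
\begin{enumerate}
\item If all the sites of $B(p/N,R+1)$ are sound for $y$, then $E(y,\beta)$ is coherent on $p+B_N$.
\item If all the windows of $x$ are coherent, then $x$ is a translate of some $E(y,\beta)$ such that all the verdicts of $y$ are $1$.
\item There is a procedure that recovers $\pi_0$ from $\pi|_D$ whenever $\pi$ is a coherent pattern on $D\cup\{0\}$ and $P(u)\subseteq D\subseteq B_r$ for some $u\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The nodes present on $p+B_N$ are centred in $B(p/N,R+1)$, and the relations for gates hold by definition.

2. After a translation, every site $p$ has address $p\bmod N$. As carriers are $r$-connected, each node has a single value, and each counter shows $p_1$ plus a constant. The values of the inputs define $y$, and the Chinese remainder theorem gives $\beta$. By claim~2 of Lemma~\ref{l:carrier}, the relation for each gate holds, so all the values are those given by $y$. Each verdict is present somewhere, so it is $1$.

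3. Any site of $D$ gives the header and the address of the origin. From these, list the counters and the nodes present at the origin. Each such counter is present in $D$ by Lemma~\ref{l:holes}, which gives its residue. For each such node, copy its value if it is present in $D$. Otherwise, look for a relation for it whose sources are all present in $D$, and evaluate it. There is one by Lemma~\ref{l:cover}, and any such relation gives the correct value by coherence. The procedure does not need to know $u$.
\end{proof}

\section{Exhibits}

To obtain minimality, we want every configuration to display all the patterns that contain values of nodes. As in \cite{DR}, we put copies of these patterns, with false addresses, in reserved places. Here the reserved places have the shape of a hole, so that prediction survives, and the counters choose the pattern that is displayed.

The \dfn{slot} is $S:=H(0,5r^2)\cap\Z^d$, so that $B_\rho\subseteq S\subseteq B_{5r^3}$. The \dfn{frame} is $T:=B_{r^5}\setminus S$. It is $r$-connected by Lemma~\ref{l:holes}. An address $a$ is \dfn{remote} if $\|a\|\ge r^8$.

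For $\theta\in\Z/q\Z$, we define a pattern $\xi_\theta$ on $S$, called an \dfn{exhibit}. Represent $\theta$ in $[0,q)$ and write $\theta=\theta'+Q\theta''$ with $0\le\theta'<Q$. Read the binary digits of $\theta'$, in blocks of $\lambda$, as an address and values of nodes for each site of $S$. At each $e\in S$, let the counters that are present at this address show $e_1+\theta''$. If the result is a coherent pattern whose address at $0$ is remote, it is $\xi_\theta$. Otherwise, let $\xi_\theta$ be the pattern of $E(y,0)$ on $(r^8,0,\dots,0)+S$, which contains no node and does not depend on $y$. In both cases, $\xi_\theta$ is coherent and all its addresses $a$ satisfy $\|a\|>r^5$.

\begin{lemma}\label{l:exhibit}
Every coherent pattern on $S$ whose address at $0$ is remote is an exhibit.
\end{lemma}

\begin{proof}
Let $a$ be this address, let $r^4z$ be a point of $r^4\Z^d$ nearest to $a$, and let $\kappa:=z\bmod m$. Then $\|r^4z\|>r^7$ and, by \eqref{e:gauge}, $a+S\subseteq H(r^4z,2dr^4)$. So the counter $\kappa$ is absent from the whole pattern. By the Chinese remainder theorem, some $\theta''<q/q(\kappa)$ gives the correct residues to all the other counters. Let $\theta'<Q$ encode the addresses and the values of the nodes. Then $\theta'+Q\theta''<Qq/q(\kappa)\le q$.
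\end{proof}

Let $W^0_\theta$ be the pattern of $E(y,\theta)$ on $B_{r^6}$. It contains no node, so it is coherent and does not depend on $y$. Let $W_\theta$ be obtained from it by writing $\xi_\theta$ on $S$. Our final encoding $F(y,\beta)$ is obtained from $E(y,\beta)$ by writing $\xi_{Nz_1+\beta}$ on the slot $Nz+S$, for every site $z$. Thus $F(y,\beta)$ shows $W_{Nz_1+\beta}$ around $Nz$, and
\begin{equation}\label{e:equiv}
\sigma^{Nz}F(y,\beta)=F(\sigma^zy,\beta+Nz_1).
\end{equation}
No carrier of a node meets a slot. The radii of the balls therefore give the following.

\begin{fact}\label{f:local}
For given $p$ and $\beta$, the symbol $F(y,\beta)_p$ depends only on the restriction of $y$ to $B(p/N,R)$, and it does not depend on $y$ if no node is present at $p$. Conversely, $y_z$ can be read from $F(y,\beta)$ on $B(Nz,RN)$.
\end{fact}

A \dfn{frame site} of a pattern is a site whose symbol has an address congruent to some $a\in T$. Such a symbol shows all the counters, so it determines $a$ and the $\theta\in\Z/q\Z$ for which they show $a_1+\theta$. The frame sites of $W_\theta$ are exactly the sites of $T$. A window $\pi$ of well-formed symbols is \dfn{legal} in the following two cases:
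\begin{itemize}
\item it has no frame site and it is coherent;
\item it has a frame site, and each frame site $e$, with its data $(a,\theta)$, satisfies $\pi_{e'}=W_\theta(a+e'-e)$ for all $e'\in B_r$.
\end{itemize}

\begin{lemma}\label{l:legal}
Every window contained in $W_\theta$ is legal. If all the sites of $B(p/N,R+1)$ are sound for $y$, then the window of $F(y,\beta)$ at $p$ is legal.
\end{lemma}

\begin{proof}
A window of $W_\theta$ that meets $T$ is legal by definition. One that misses $T$ is contained in $S$ or disjoint from $S$, so it is coherent. A window of $F(y,\beta)$ that meets $N\Z^d+B_{r^5}$ is a window of some $W_\theta$. Any other one is a window of $E(y,\beta)$ without frame sites, and Lemma~\ref{l:coherent} applies.
\end{proof}

\begin{lemma}\label{l:predict}
There is a procedure, the \dfn{predictor}, that recovers $\pi_0$ from $\pi|_D$ whenever $\pi$ is a legal window and $P(u)\subseteq D\subseteq B_r$ for some $u\in\Omega$.
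\end{lemma}

\begin{proof}
If $D$ contains a frame site, the predictor reads $\pi_0$ in $W_\theta$. Otherwise it applies the procedure of Lemma~\ref{l:coherent}, and we must show that $\pi$ is coherent on $D\cup\{0\}$. This is clear if $\pi$ has no frame site. If it has one, then $\pi$ is the window of some $W_\theta$ at some site $p$. If $p+B_r$ misses $S$, this is a window of $W^0_\theta$. If $p+B_r$ meets $S$, it lies in $S\cup T$, so $p+D\subseteq S$. Lemma~\ref{l:holes}, applied to the single hole $H(0,5r^2)$, then shows that $p\in S$. Hence the pattern on $D\cup\{0\}$ is part of $\xi_\theta$.
\end{proof}

We now prove that the simulation is complete, in the sense that the legal windows allow nothing but encodings.

\begin{proposition}\label{p:complete}
If all the windows of $x$ are legal, then $x$ is a translate of some $F(y,\beta)$ such that all the verdicts of $y$ are $1$.
\end{proposition}

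\begin{proof}
Let $p$ be a frame site of $x$, with data $(a,\theta)$, and call $o:=p-a$ its \dfn{anchor}. Every window that contains $p$ agrees with the copy of $W_\theta$ centred at $o$. Since $T$ is $r$-connected, all the sites of $o+T$ are frame sites with the same anchor and the same $\theta$. In particular, the frames of distinct anchors $o,o'$ are disjoint.

An $r$-chain that leaves $o+S$ visits $o+T$. The set $o'+T$ is $r$-connected, misses $o+T$ and is too large to fit in $o+S$. So it misses all of $o+B_{r^5}$. Applying the same argument to the $r$-connected set $o+B_{r^5}$ and the slot $o'+S$, we see that $o+B_{r^5}$ and $o'+B_{r^5}$ are disjoint. In particular, $o+S$ contains no frame site.

We claim that $x$ shows $\xi_\theta$ on $o+S$. We may assume that $o=0$. Call $p\in S$ \dfn{outer} if $p+B_r\not\subseteq S$. The window at an outer site meets $T$, so $x$ and $\xi_\theta$ agree at that site. The window at any other site of $S$ has no frame site, so it is coherent. From any $p\in S$, unit steps along the first axis lead to an outer site. Hence $x$ and $\xi_\theta$ have the same addresses on $S$. Now take a node or a counter that is present at $p$ according to these addresses. Its carrier, suitably translated, is $r$-connected and does not fit in $S$, so it contains an $r$-chain from $p$ that leaves $S$. Follow this chain up to its first outer site. Each step is a coherent pair of sites both in $x$ and in $\xi_\theta$, and the two agree at the end. So they give the same value to the node or counter at $p$. This proves the claim.

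Let $x'$ be obtained from $x$ by replacing, at each anchor $o$, the pattern $\xi_\theta$ on $o+S$ with the restriction of $W^0_\theta$ to $S$. Consider a window that meets $o+B_{r^5}$. It meets $o+T$ or lies in $o+S$, so in $x$ it agrees with $W_\theta$. It meets no other slot $o'+S$, since it would then lie in $o'+B_{r^5}$. So in $x'$ it agrees with $W^0_\theta$. All the remaining windows are unchanged and have no frame site. Thus all the windows of $x'$ are coherent, and by Lemma~\ref{l:coherent} we may assume that $x'=E(y,\beta)$, with all verdicts equal to $1$.

Anchors have address $0$ in $x'$, so they lie in $N\Z^d$. Conversely, for $o\in N\Z^d$, the sites of $o+T$ were then not modified. So $o$ is an anchor, with $\theta=o_1+\beta$. Therefore $x=F(y,\beta)$.
\end{proof}

\begin{lemma}\label{l:recur}
Suppose that all the sites are sound for $y$. Every pattern of shape $B_\rho$ in $F(y,\beta)$ occurs in every $F(y',\beta')$, at all the sites of some coset of $Nq\Z^d$.
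\end{lemma}

\begin{proof}
Consider the pattern on $p+B_\rho$, and recall that $N$ and $q$ are coprime. If $\|p\|<r^8$, then no node is present on $p+B_\rho$, and the pattern depends only on $p\bmod N$ and $p_1+\beta\bmod q$. It occurs in $F(y',\beta')$ at every $p'\in p+N\Z^d$ with $p'_1+\beta'\equiv p_1+\beta\pmod q$.

If $\|p\|\ge r^8$, then $p+S$ meets no slot. By Lemmas~\ref{l:coherent} and~\ref{l:exhibit}, the pattern on $p+S\supseteq p+B_\rho$ is an exhibit $\xi_\theta$. It occurs at every $Nz$ with $Nz_1+\beta'\equiv\theta\pmod q$.
\end{proof}

\chapter{Infinite hierarchies}\label{ch:hier}

\section{Self-simulation}

Let $K\subseteq\Sph$ be closed, with $0\in\conv K$. We choose a target $\Lambda_n$ at each level so that
\begin{equation}\label{e:targets}
\Lambda_{n+1}\subseteq\Lambda_n,\qquad\bigcap_n\Lambda_n=K .
\end{equation}
In the \dfn{general case}, let $\Lambda_n$ be the union of the cubes of side $1/r_n$ that meet $K$. In the \dfn{effective case}, we are given a machine that enumerates rational balls whose union is $\R^d\setminus K$. We run it for $n$ steps, and let $\Lambda_n$ be the union of the cubes that meet $\Sph$ and are not contained in any one of the balls found. Both choices satisfy \eqref{e:targets}.

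Let $\mathcal A$ be the following algorithm. It receives a table $\langle\M\rangle$ and an input of level $n$, that is, a pattern $\pi$ on some $D\subseteq B_{r_n}$.
\begin{enumerate}
\item Read a header $\Lambda$ in the first symbol of $\pi$. Output $0$ if this does not yield a target of level $n$.
\item In the effective case only, compute $\Lambda_n$, and output $0$ if $\Lambda\ne\Lambda_n$.
\item If $D=B_{r_n}$, output $1$ if $\pi$ is legal for $(\M,n,\Lambda)$, and $0$ otherwise.
\item If $D\ne B_{r_n}$, run the predictor for $(\M,n,\Lambda)$ and output its result, or $0$ if it fails.
\end{enumerate}
From now on, $\M$ is the machine that Fact~\ref{f:kleene} associates with $\mathcal A$, and we only consider levels $n\ge n_0:=\max\{n_1,|\M|\}$. Let $F_n$ be the encoding for $(\M,n,\Lambda_n)$, and let $Y_n$ be the SFT of the configurations all of whose windows are legal for $(\M,n,\Lambda_n)$.

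\subsection{Satisfying the inequalities}

We must check that the diagrams of level $n$ are large enough for the computations of level $n+1$.

\begin{lemma}\label{l:time}
On inputs of level $n$, the machine $\M$ halts within $2^{O(n^3)}$ steps, where the constant depends only on $d$. Consequently, the output gates of level $n$ hold the true outputs of $\M$.
\end{lemma}

\begin{proof}
The input has length $2^{O(n^3)}$. A target has $2^{O(n)}$ vertices. So checking it, computing $\Lambda_n$, evaluating $g$ and testing \eqref{e:link} are fast; they only involve linear programming and exact arithmetic with rational or quadratic numbers. The numbers $N$, $Q$ and $q(\kappa)$ have small lengths and are computed fast. By Lemma~\ref{l:carrier}, so is the list of the nodes present at an address, and the same holds for the counters and for the relations for a node.

Testing the coherence of a pattern on a subset of $B_{r^4}$ requires a small number of these operations and of comparisons between fields. Computing $\xi_\theta$, and hence $W_\theta$, requires one such test. The test of legality and the predictor consist of a small number of these steps. They consult the table of $\M$ to evaluate single gates, and they never run $\M$. So $\mathcal A$ halts within $2^{O(n^3)}$ steps, and so does $\M$ by Fact~\ref{f:kleene}.

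Finally, $U_n=2^{2^{n-2}}$ exceeds $2^{O((n+1)^3)}$ for $n\ge n_1$.
\end{proof}

\begin{lemma}\label{l:sound}
If the window of $y$ at $z$ is legal for $(\M,n+1,\Lambda_{n+1})$, then $z$ is sound for $y$ in the circuit of level $n$.
\end{lemma}

\begin{proof}
The verdict at $z$ is $1$ by Lemma~\ref{l:time}. Consider a link with $z=c+w$, and let $u:=w/|w|$. By \eqref{e:link} and \eqref{e:targets}, $\dist(u,\Lambda_{n+1})>\varepsilon_n=2\varepsilon_{n+1}$, so $u\in\Omega_{n+1}$. For $e\in P_{n+1}(u)$, since $r_{n+1}^2=R\le2|w|$, we have
\[
|w+e|^2\le|w|^2-20d|w|+2|w|\le(|w|-10d+1)^2\le(R-4d)^2 .
\]
Hence $P_{n+1}(u)\subseteq D_w$. Also $0\notin D_w$, so the diagram of $w$ centred at $c$ runs the predictor of level $n+1$. By Lemma~\ref{l:predict}, it outputs $y_z$.
\end{proof}

There is no circularity here, because Lemma~\ref{l:predict} was proved for an arbitrary machine and uses nothing about the higher levels.

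\section{Nested simulations}

For a subshift $Y$ over $A_{n+1}$, let
\[
\widehat F_n(Y):=\{\sigma^aF_n(y,\beta): a\in[0,N_n)^d\cap\Z^d,\ y\in Y,\ \beta\in\Z/q_n\Z\}.
\]
This is a subshift by \eqref{e:equiv}.

\begin{proposition}\label{p:nested}
For all $n\ge n_0$, the SFT $Y_n$ is non-empty and contains $\widehat F_n(Y_{n+1})$. In the effective case, $Y_n=\widehat F_n(Y_{n+1})$.
\end{proposition}

\begin{proof}
The inclusion follows from Lemmas~\ref{l:sound} and~\ref{l:legal}. In the effective case, all the verdicts of $y$ are $1$ only if $y\in Y_{n+1}$, so Proposition~\ref{p:complete} gives the equality.

Let $i>n$. For any $y$, the windows of $F_i(y,0)$ at the sites of $B_{\rho_i}$ are contained in the pattern $W_0$ of level $i$, so they are legal. Suppose now that a configuration $y$ of some level $j+1$ has legal windows at the sites of $B_t$, where $t\ge\rho_{j+1}$. Since $2t/N_j+r_{j+1}^2+1\le t$, Lemmas~\ref{l:sound} and~\ref{l:legal} show that $F_j(y,0)$ has legal windows at the sites of $B_{2t}$. Descending from level $i$ to level $n$, we obtain configurations with legal windows on arbitrarily large balls. By compactness, $Y_n\ne\emptyset$.
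\end{proof}

We define
\[
X_n:=\bigcap_{i\ge n}\widehat F_n\widehat F_{n+1}\cdots\widehat F_i(Y_{i+1}),\qquad X:=X_{n_0}.
\]
These are decreasing intersections of non-empty subshifts, and $X_n=\widehat F_n(X_{n+1})$ by compactness. In the effective case, $X=Y_{n_0}$ is an SFT.

Put $\Pi_n:=N_{n_0}\cdots N_{n-1}$ and $\bar q_n:=q_{n_0}\cdots q_{n-1}$. The numbers $\bar q_n$, $q_n$ and $N_n$ are pairwise coprime. Define $\Psi_n\colon X_n\to X$ by letting $\Psi_{n_0}$ be the identity and $\Psi_{n+1}(y):=\Psi_n(F_n(y,0))$.

\begin{lemma}\label{l:psi}~
\begin{enumerate}
\item If $z\in\bar q_n\Z^d$, then $\Psi_n(\sigma^zx)=\sigma^{\Pi_nz}\Psi_n(x)$.
\item The symbol $\Psi_n(x)_p$ is determined by $x$ on $B(p/\Pi_n,r_n^2+1)$. Conversely, $x_z$ is determined by $\Psi_n(x)$ on $B(\Pi_nz,\Pi_n(r_n^2+1))$.
\item Every configuration of $X$ is a translate of $\Psi_n(x)$ for some $x\in X_n$.
\end{enumerate}
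\end{lemma}

\begin{proof}
We use induction on $n$. The first claim follows from \eqref{e:equiv}. The second follows from Fact~\ref{f:local} and the inequality $r_{n+1}^2+(r_n^2+1)/N_n\le r_{n+1}^2+1$. For the third, write $x=\sigma^aF_n(y,\beta)$ with $y\in X_{n+1}$. Choose $z\in\bar q_n\Z^d$ with $a+z\in N_n\Z^d$ and $a_1+z_1+\beta\equiv0\pmod{q_n}$. By \eqref{e:equiv}, $\sigma^zx=F_n(y',0)$ for a translate $y'$ of $y$. So $\Psi_n(x)$ is a translate of $\Psi_{n+1}(y')$.
\end{proof}

\begin{proposition}\label{p:minimal}
The subshift $X$ is aperiodic, minimal and uniquely ergodic.
\end{proposition}

\begin{proof}
Frame sites show their true addresses. So a period $p$ of $F_n(y,\beta)$ belongs to $N_n\Z^d$, and $p/N_n$ is a period of $y$ by \eqref{e:equiv} and Fact~\ref{f:local}. Hence a period of a configuration of $X$ lies in $\Pi_n\Z^d$ for all $n$, and it is zero.

Let $\omega$ be a pattern on $B_t$ that occurs in $X$, and choose $n$ with $\Pi_n\ge t$. By Lemma~\ref{l:psi}, $\omega$ occurs in some $\Psi_n(x)$ at some site $p$. This occurrence is determined by the pattern of $x$ on $z+B_{\rho_n}$, where $z:=\lfloor p/\Pi_n\rfloor$. Let $x'\in X_n$. By Lemmas~\ref{l:sound} and~\ref{l:recur}, that pattern occurs in $x'$ along a coset of $N_nq_n\Z^d$, and therefore at some $z'\in z+\bar q_n\Z^d$. Then $\omega$ occurs in $\Psi_n(\sigma^{z'-z}x')$, which is a translate of $\Psi_n(x')$. So $\omega$ occurs in every configuration of $X$, and $X$ is minimal.

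Let $Z_n$ be the set of sites $p$ such that some node of level $n$ is present in $B(p/\Pi_n,r_n^2+1)$. It is periodic. By claim~5 of Lemma~\ref{l:carrier} and the smallness of $|B_{\rho_n}|$, its density $\delta_n$ tends to $0$. Outside $Z_n$, the configuration $\Psi_{n+1}(y)$ does not depend on $y$, and so it is periodic there by claim~1 of Lemma~\ref{l:psi}. Thus there is one periodic configuration such that every configuration of $X$ has a translate that agrees with it outside $Z_n$. It follows that, in all sufficiently large cubes of all configurations of $X$, the frequency of $\omega$ is within $|B_t|\delta_n+1/n$ of its frequency in that periodic configuration. Letting $n\to\infty$, we see that all the invariant measures give the same mass to the cylinder of $\omega$.
\end{proof}

\chapter{Non-deterministic directions}\label{ch:dir}

\section{Realization}

\begin{lemma}\label{l:upper}
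$\ND(X)\subseteq K$.
\end{lemma}

\begin{proof}
Let $\sigma^aF_n(y,\beta)$ and $\sigma^{a'}F_n(y',\beta')$ be distinct configurations of $X_n$, with $a,a'\in[0,N_n)^d$ and $y,y'\in X_{n+1}$, that agree on a half-space with outer normal $u$. This half-space contains a frame site, so $a=a'$ and $\beta=\beta'$. Hence $y\ne y'$. By Fact~\ref{f:local}, $y$ and $y'$ agree on a half-space with outer normal $u$. Thus $\ND(X_n)\subseteq\ND(X_{n+1})$.

By Lemmas~\ref{l:predict} and~\ref{l:code}, $\ND(X_n)$ is disjoint from $\Omega_n$. So every $u\in\ND(X)$ satisfies $\dist(u,\Lambda_n)\le2\varepsilon_n$ for all $n\ge n_0$, and $u\in K$ by \eqref{e:targets}.
\end{proof}

For the converse we change one counter. The change is invisible inside the holes of that counter, and the boundaries of these holes provide the required half-spaces.

\begin{lemma}\label{l:lower}
$K\subseteq\ND(X)$.
\end{lemma}

\begin{proof}
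Let $u\in K$. At level $n$, take $y\in X_{n+1}$ and put
\[
x:=F_n(y,0),\qquad x':=F_n\bigl(y,q/q(0)\bigr),\qquad c:=(r^8,0,\dots,0),\qquad t:=2dr^4 .
\]
Outside the slots, $x$ and $x'$ differ exactly where the counter $0$ is present. The set $H(c,t)$ is a hole of this counter, and $B(c,2t)$ meets no slot and no other hole of this counter. So in $B(c,2t)$, the two configurations differ exactly at the sites $p$ with $g(p-c)\ge t$. Let $n\to\infty$. By \eqref{e:gauge}, they agree on $B(c,(1-o(1))t)$. Since $u\in V$, we have $g\ge\scal\cdot u$, so they differ at a site $c+tu+O(1)$.

Consider the rescaled set of differences
\[
\Delta_n:=\{(p/\Pi_n-c)/t:\Psi_n(x)_p\ne\Psi_n(x')_p\}.
\]
As $r^2+1=o(t)$, claim~2 of Lemma~\ref{l:psi} shows that $\Delta_n$ misses $B(0,1-o(1))$ and contains a point $u+o(1)$. Let $f_n$ be a point of $\Delta_n$ nearest to $u/2$. Then $|f_n|\ge1-o(1)$ and $|f_n-u/2|\le1/2+o(1)$, which forces $f_n\to u$.

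Translate $\Psi_n(x)$ and $\Psi_n(x')$ so that the site corresponding to $f_n$ becomes the origin. We get two configurations of $X$ that differ at $0$. They agree on the open ball with centre $-\Pi_nt(f_n-u/2)$ that has $0$ on its boundary. The radius of this ball tends to infinity, and its outer normal at $0$ tends to $u$. So every site $p$ with $\scal pu<0$ belongs to it for large $n$. Any limit point of these pairs shows that $u\in\ND(X)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:sft} and~\ref{t:sub}]
The conditions on $K$ are necessary by Lemma~\ref{l:code} and Proposition~\ref{p:conv}. Conversely, let $K$ be closed with $0\in\conv K$. By Proposition~\ref{p:minimal}, the subshift $X$ is aperiodic, minimal and uniquely ergodic, and in particular infinite. By Lemmas~\ref{l:upper} and~\ref{l:lower}, $\ND(X)=K$. If $K$ is effectively closed, we use the effective case of the construction, in which $X$ is an SFT.
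\end{proof}

\section{Domino problem}

\begin{proof}[Proof of Theorem~\ref{t:domino}]
Let $\mathcal T$ be a Turing machine. In the effective case, we add one instruction at the start of $\mathcal A$: on an input of level $n$, output $0$ if $\mathcal T$ halts on the empty tape within $n$ steps. This does not affect Lemma~\ref{l:time}. The machine $\M$ and the level $n_0$ are computable from $\mathcal T$. Let $Y'_n$ be the SFT that allows exactly the windows of level $n$ on which $\M$ outputs $1$. The forbidden patterns of $Y'_{n_0}$ are computable from $\mathcal T$.

If $\mathcal T$ never halts, the new instruction has no effect, and $Y'_{n_0}=X$ has all the promised properties. If $\mathcal T$ halts, then $Y'_n$ is empty for large $n$. Proposition~\ref{p:complete} gives $Y'_n\subseteq\widehat F_n(Y'_{n+1})$ for all $n\ge n_0$, so $Y'_{n_0}$ is empty. An algorithm for emptiness would therefore decide the halting problem.
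\end{proof}

\chapter*{Conclusion and Open Questions}

We have determined the possible sets of non-deterministic directions of infinite subshifts and of infinite SFTs in every dimension $d\ge2$. In both classes, minimality and unique ergodicity impose no additional condition.

Two natural restrictions lie outside our method. First, our subshifts have many finite factors, which come from the addresses and the counters. Can the same sets be realized by topologically mixing SFTs? Second, which sets occur for the $\Z^2$ action generated by a one-dimensional SFT and one of its automorphisms? This is the part of Boyle's problem \cite[Section~11]{Boy} that is left open in \cite{Zin}, and we do not answer it. Such actions have periodic points, which a complete infinite hierarchy of simulations excludes.

\end{document}
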